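# Counting, Clustering, and Slow Sampling of Optimal Vertex Covers on the Hanoi Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum vertex covers of the Hanoi networks HN3 and HN5 with $N$ sites are counted and classified exactly. A partition into cliques leads to closed recursions, which give the ground-state entropies as convergent series and the number of optimal covers up to a factor $1+o(1)$. On both networks the normalized distance between two random optimal covers concentrates at one value, as earlier simulations suggested. The two solution landscapes nevertheless differ sharply. For HN3, all optimal covers form one cluster under moves of a single particle. For HN5, the number of clusters under moves of $r$ particles is obtained exactly for every $r$ and $N$. Its logarithm is of order $N/r^2$, and no cluster dominates until $r$ is of order $\sqrt N$. Finally, every local reversible dynamics on a large HN5 network is shown to have a relaxation time of at least $\exp(c\mu^2/\ln\mu)$ at chemical potential $\mu$. This time is superpolynomial in $N$ when $\mu$ is proportional to $\ln N$, the scale on which optimal covers begin to dominate.

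## I. Introduction

We describe the set of all minimum vertex covers of the Hanoi networks HN3 and HN5 [1,2], and we bound the time that local Monte Carlo methods need to explore it. A vertex cover is a set of vertices that meets every edge. The remaining vertices form a packing of hard-core particles [3], so minimum covers correspond to densest packings. For random graphs, numerical work relates the break-up of the optimal covers into clusters to the onset of algorithmic hardness [4]. The Hanoi networks are frustrated but free of disorder, and there the cluster structure can be settled by proof.

Boettcher and Hartmann [5] treated these networks with an exact renormalization group (RG). They obtained the coverages $5/8$ for HN3 and $2/3$ for HN5, and they extrapolated the entropy densities numerically to $0.160426(1)$ and $0.11983(1)$. Their combinatorial recursion for the optimal covers of HN3 did not close and gave only a lower bound. From simulations with up to 2049 sites, they concluded that both solution landscapes become simple for $N\to\infty$. Cheng and Boettcher [6] later observed jamming in annealing simulations on both networks, and found that it disappears when particles may hop.

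Several rigorous results are related. Densest packings have been counted on other self-similar graphs [7], and phase transitions have been excluded for a broad class of recursive graphs of bounded degree [8]. On graphs of bounded treewidth, which include the Hanoi networks, single-site dynamics mixes in polynomial time at any fixed chemical potential [9]. Specially constructed graphs of bounded treewidth can still have large barriers between packings [10]. None of these works determines the clusters of the Hanoi networks, or the relaxation time near their densest packing.

Here we close the recursions and derive sharp asymptotics for the number of optimal covers. We prove that the landscapes are simple in the sense of pairwise distances. In the sense of connectivity, however, only HN3 is simple. HN5 shatters into exponentially many clusters, which we enumerate at every resolution. This shattering forces super-Arrhenius relaxation, with or without hopping.

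In Sec. II we describe the networks, and in Sec. III we introduce the lattice gas and its decomposition into cells. Section IV contains the enumeration, Sec. V the solution landscape, and Sec. VI the dynamics. We conclude in Sec. VII. The longer proofs are given in the Appendix.

## II. Block Structure of the Hanoi Networks

Both networks have the sites $0,1,\dots,L$, where $L=2^k$, $k\ge3$, and $N=L+1$. A *block of order* $n$ is an interval $[2^nl,\,2^n(l+1)]$ of sites. For $n\ge2$, we denote its five equally spaced sites by
$$x,\ a,\ y,\ b,\ z ,$$
so that $x,z$ are the ends and $y$ is the midpoint. The same letters denote the occupation numbers of these sites.

HN3 consists of the backbone edges between consecutive sites and the *link* $ab$ of every block of order $2\le n\le k$. HN5 has, in addition, the edge $xz$ of every block of order $1\le n\le k$. These are the conventions of Ref. [5].

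Each link joins the midpoints of the two halves of a block. Hence, the interior of a block interacts with the rest of the network only through its two ends and the link at its midpoint.

## III. Optimal Covers as Packings of Cells

A *packing* is a set of pairwise non-adjacent sites, called particles. The lattice gas gives a packing $F$ the probability
$$\pi(F)=\lambda^{|F|}/\Xi,\qquad \lambda=e^\mu . \tag{1}$$
We write $\Omega_k$ for the number of optimal, i.e., largest, packings. Two of them are *$r$-neighbors* if their Hamming distance is at most $2r$. The resulting connected components are the *$r$-clusters*. For $r=1$ these are the clusters of Ref. [4].

We partition the sites into cliques, called *cells*, each of which holds at most one particle. A *filling* of a block is a packing of the cells inside it. An empty cell is a *defect*, and a filling without defects is *perfect*. A filling is *compatible* with given occupations of the remaining sites of the block if no two particles are adjacent. Compatibility is preserved when those sites are emptied.

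**Cells of HN3.** The cells are the triangles $\{a,y,b\}$ of the blocks of order 2 and the links $\{a,b\}$ of the blocks of order at least 4. A block of order $n\ge3$ contains $c_n=3\cdot2^{n-3}-1$ cells. They cover all of its sites except $x,y,z$.

**Cells of HN5.** We say that a block of order $2j$ has *generation* $j$. For $j\ge1$, its own cell is the triangle $\{a,y,b\}$, and its four quarters have generation $j-1$. The cells of the block and its descendants partition its interior. An occupied cell is in one of three states, which impose the following occupations on the ends of quarters 1 to 4:
$$
\begin{array}{lll}
\mathsf L\ (a=1), & \text{requires } x=0: & (01)\,(10)\,(00)\,(0z),\\
\mathsf C\ (y=1), & \text{requires } x=z=0: & (00)\,(01)\,(10)\,(00),\\
\mathsf R\ (b=1), & \text{requires } z=0: & (x0)\,(00)\,(01)\,(10).
\end{array}\tag{2}
$$
Thus, ends $10$ force $\mathsf R$, and ends $01$ force $\mathsf L$. The only further constraint comes from the links of odd order: quarters 1 and 2 cannot both be in state $\mathsf C$, nor can quarters 3 and 4. This matters only if both quarters have ends $00$.

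For $k=2j$, the network consists of one block of generation $j$ and the *top cell* $\{0,L\}$. For $k=2j+1$, it consists of two such blocks and the top cell $\{0,L/2,L\}$.

## IV. Closed Recursions for the Optimal Packings

### A. Analysis for HN3

Let $Z_n(xyz)$ count the perfect fillings of a block of order $n$ that are compatible with $xyz$. For $n=3$, the two triangles have $3-x-y$ and $3-y-z$ available sites, and their midpoints exclude each other. In a larger block, exactly one of $a,b$ is occupied. Therefore,
$$
\begin{aligned}
Z_3(xyz)&=(3-x-y)(3-y-z)-1,\\
Z_{n+1}(xyz)&=Z_n(x1y)\,Z_n(y0z)+Z_n(x0y)\,Z_n(y1z).
\end{aligned}\tag{3}
$$
By induction, $Z_n(111)=0$, all other values are positive, and $Z_n(010)=Z_n(101)$.

It follows that an optimal packing has $c_k+2$ particles. Either it occupies two of the sites $0,L/2,L$ and has no defect, or it occupies all three and has exactly one defect.

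Set $P=Z(000)$, $Q=Z(100)$, $T=Z(101)$, and $S=Z(110)$. Let $E$ count the fillings compatible with $111$ that have one defect. That defect is either the link $ab$, or it lies in the half whose midpoint is occupied. With a prime denoting the next order,
$$P'=2PT,\quad Q'=QT+SP,\quad T'=2QS,\quad S'=TS,\quad E'=T^2+2TE . \tag{4}$$
The initial values are $(P,Q,T,S,E)_3=(8,5,3,1,2)$, and
$$\Omega_k=2S_k+T_k+E_k .$$
The equations for $S$ and $E$ appear in Ref. [5]. The system closes because it also includes $P$ and $Q$, which count non-optimal packings.

Put $\tau_n=T_n/S_n$. Equations (4) give $P_n/S_n=2^n$ and $Q_n/S_n=\tau_n\tau_{n+1}/2$. The equation for $Q$ then becomes
$$\tau_{n+2}=\tau_n+\frac{2^{n+1}}{\tau_n\tau_{n+1}},\qquad \tau_3=3,\quad\tau_4=\frac{10}{3}. \tag{5}$$
With $\varphi_n=2^{-n/3}\tau_n$ and $\theta=2^{-2/3}$, this reads $\varphi_{n+2}=\theta\varphi_n+1/(\varphi_n\varphi_{n+1})$. Its fixed point is $\varphi^*=(1-\theta)^{-1/3}$.

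To prove convergence, consider the interval $|\ln(\varphi/\varphi^*)|\le\ln(1.5/\varphi^*)$. It lies in $[1.29,1.5]$ and contains $\varphi_3$ and $\varphi_4$. On this interval,
$$\kappa_n\equiv\theta\varphi_n^2\varphi_{n+1}=\frac{Q_nT_n}{S_nP_n}\in(1,\,2.2). \tag{6}$$
The derivatives of $\ln\varphi_{n+2}$ with respect to $\ln\varphi_n$ and $\ln\varphi_{n+1}$ are $(\kappa_n-1)/(\kappa_n+1)$ and $-1/(\kappa_n+1)$. Their absolute values sum to $\kappa_n/(\kappa_n+1)<0.7$. Hence, the sequence stays in the interval and converges geometrically to $\varphi^*$. The limit of $\kappa_n$ is the RG fixed point $1/(2^{2/3}-1)$ of Ref. [5].

Summing $\ln S_{n+1}=2\ln S_n+\ln\tau_n$, we find
$$\ln S_k=s_3L-\sum_{i\ge0}2^{-i-1}\ln\tau_{k+i}=s_3L-\ln\varphi^*-\frac{k+1}{3}\ln2+o(1),$$
with $s_3$ given in Eq. (7). Likewise, $E_{n+1}/S_{n+1}=2E_n/S_n+\tau_n$ yields
$$\frac{E_k}{S_k}=L\Big(\frac14+\sum_{n=3}^{k-1}2^{-n-1}\tau_n\Big).$$
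Since $\tau_k=O(L^{1/3})$, the term $E_k$ dominates $\Omega_k$.

**Result 1.** *For HN3, $\Omega_k\sim C_3\,L^{2/3}e^{s_3L}$, where*
$$s_3=\sum_{n\ge3}\frac{\ln\tau_n}{2^{n+1}},\qquad C_3=\frac{1}{2^{1/3}\varphi^*}\Big(\frac14+\sum_{n\ge3}\frac{\tau_n}{2^{n+1}}\Big). \tag{7}$$

In particular, the ratio $T_k/S_k$, which is approximated by a constant in Appendix C of Ref. [5], diverges like $L^{1/3}$.

### B. Analysis for HN5

For later use, we give each defect a weight $\epsilon$. Let $U_j$ and $V_j$ be the total weights of the fillings of generation $j$ that are compatible with ends $00$ and $10$, respectively. Let $M_j$ be the part of $U_j$ in state $\mathsf C$. A linked pair of quarters with ends $00$ then has weight $W=U^2-M^2$. From Eq. (2),
$$M'=U^2V^2,\qquad U'=U^2V^2+2V^2W+\epsilon W^2,\qquad V'=UV^3+\epsilon\,UVW, \tag{8}$$
with $U_0=V_0=1$ and $M_0=0$.

Now set $\epsilon=0$. Since $V_j>0$, the optimal packings are exactly those with one particle in every cell. Summing over the states of the top cell gives
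$$\Omega_{2j}=2V_j,\qquad \Omega_{2j+1}=V_j^2+2U_jV_j .$$
The ratios $w_j=M_j/U_j$ and $\rho_j=U_j/V_j$ satisfy
$$w_{j+1}=\frac1{3-2w_j^2},\qquad \rho_{j+1}=\frac{\rho_j}{w_{j+1}},\qquad V_{j+1}=\rho_jV_j^4 . \tag{9}$$
Let $\beta=1+\sqrt3$. On $[0,1/\beta]$ the map for $w$ is increasing, has slope below $0.2$, and fixes $1/\beta$. Thus, $w_j$ increases geometrically fast from $w_1=1/3$ to $1/\beta<0.37$.

Consequently, $\rho_j\le3^j$ and $\rho_j\sim\rho^*\beta^j$, where $\rho^*=\prod_{i\ge1}(\beta w_i)^{-1}$. Summing the last of Eqs. (9) as before,
$$\ln V_j=4^js_5-\sum_{i\ge0}4^{-i-1}\ln\rho_{j+i}=4^js_5-\tfrac13\ln\rho_j-\tfrac19\ln\beta+o(1).$$

**Result 2.** *For HN5, with $\gamma=\frac16\log_2\beta$ and $s_5=-\frac13\sum_{i\ge1}4^{-i}\ln w_i$,*
$$\Omega_k\sim\begin{cases}2\,(\rho^*)^{-1/3}\beta^{-1/9}\,L^{-\gamma}\,e^{s_5L},& k\text{ even},\\[2pt] 2\,(\rho^*)^{1/3}\beta^{-2/9}\,(L/2)^{\gamma}\,e^{s_5L},& k\text{ odd}.\end{cases} \tag{10}$$

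The first terms of the two series give $s_3\approx0.160$ and $s_5\approx0.120$, in line with the extrapolations of Ref. [5]. The opposite powers of $L$ in Eq. (10) account for the alternation of the finite-size entropies seen there.

## V. The Solution Landscape

### A. Results for HN3

Call the move of one particle along an edge a *slide*.

*Perfect fillings.* Any two perfect fillings compatible with the same $xyz$ are connected, through such fillings, by at most one slide per cell. For $n=3$, first move a triangle whose target is not its midpoint, and then move the other triangle.

For larger $n$ we use induction. If the link is in the same state in both fillings, treat the two halves separately. Otherwise, suppose that the particle must go from $a$ to $b$. The target filling of the right half is compatible with $y1z$, and hence with $y0z$. So we can first transform the right half, then slide from $a$ to $b$, and finally transform the left half.

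*A gate.* In every order $n\ge3$ there is a perfect filling compatible with $101$ in which exactly one of the sites $y\pm1$ is occupied. For $n=3$, take $\{2,5\}$. For $n>3$, occupy $a$, fill the left half perfectly for $110$, and fill the right half perfectly for $101$. Then $y+1$ is empty, whereas $y-1$ is occupied because $Z(111)=0$.

Sliding this one particle onto $y$ produces an element of $\mathcal E_n$, the set of one-defect fillings compatible with $111$.

*Fillings with a defect.* The set $\mathcal E_3$ has the two elements $\{2\}$ and $\{6\}$, which are one slide apart. The set $\mathcal E_{n+1}$ splits into three parts, according to whether the link is empty or is occupied at $a$ or at $b$. Each part is a product of two sets that are already known to be connected. The gates of the two halves join the first part to the other two. Hence $\mathcal E_{n+1}$ is connected, and its diameter obeys $d_{n+1}\le2d_n+2c_n+2$.

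Finally, consider the whole network. The gate joins the class $101$ to $\mathcal E_k$. In the class $110$, the site $L-1$ is always occupied, again because $Z(111)=0$. Sliding this particle to $L$ leads into $\mathcal E_k$. The class $011$ is the mirror image.

**Result 3.** *The optimal packings of HN3 form a single 1-cluster. Any two of them are connected by $O(N\ln N)$ slides.*

### B. Results for HN5

Two optimal packings of HN5 are $r$-neighbors exactly when they differ in at most $r$ cells. Define $J\ge1$ by
$$2^{J-1}\le r<2^J,$$
and let $j=\lfloor k/2\rfloor$.

Say that a block is *reversed* between two optimal packings if it has ends $10$ in one and $01$ in the other. By Eq. (2), its cell then changes, and its quarters 1 and 4 are reversed as well. So a reversal in generation $i$ changes at least $2^i-1$ cells.

A change between $\mathsf C$ and $\mathsf L$ reverses quarter 2, and a change between $\mathsf C$ and $\mathsf R$ reverses quarter 3. In generation $i$, either one changes at least $2^{i-1}$ cells. In the same way, at least $2^j$ cells change when the top particle changes ends for even $k$, or enters or leaves $L/2$ for odd $k$.

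Define the *pattern* of a filling as the set of its blocks of generation greater than $J$ that are in state $\mathsf C$. If $j\ge J$, the pattern of a whole packing also records which end is occupied (even $k$), or whether $L/2$ is occupied (odd $k$). We have just shown that the pattern is constant on each $r$-cluster. Appendix A proves the converse. Hence, the $r$-clusters correspond one to one to the patterns that occur.

To count them, consider a block of generation $J+i$. Let $\mathcal U,\mathcal V,\bar{\mathcal V}$ be the sets of patterns that occur with ends $00,10,01$. Their sizes are $u_i,v_i,v_i$, and $m_i$ elements of $\mathcal U$ contain the block itself. Let $\mathcal W\subset\mathcal U\times\mathcal U$ consist of the $u_i^2-m_i^2$ pairs allowed by a link.

In the next generation, with ends $00$, the states $\mathsf L$ and $\mathsf R$ produce the pattern sets $\bar{\mathcal V}\times\mathcal V\times\mathcal W$ and $\mathcal W\times\bar{\mathcal V}\times\mathcal V$. Since $\bar{\mathcal V}\times\mathcal V\subset\mathcal W$, these two sets have exactly $v_i^4$ patterns in common. Therefore,
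$$m'=u^2v^2,\qquad u'=u^2v^2+2v^2(u^2-m^2)-v^4,\qquad v'=uv^3, \tag{11}$$
with $u_0=v_0=1$ and $m_0=0$. This differs from Eq. (8) at $\epsilon=0$ only by the term $-v^4$.

For even $k$, the whole network has $2v$ patterns. For odd $k$, there are $v^2$ patterns with $L/2$ occupied, and $|(\mathcal V\times\mathcal U)\cup(\mathcal U\times\bar{\mathcal V})|=2uv-v^2$ others.

For the asymptotics, note that Eq. (11) gives
$$\frac{u'}{v'}=\frac uv\Big[3-2\Big(\frac mu\Big)^2-\Big(\frac vu\Big)^2\Big].$$
The bracket lies in $[1,3]$, because $m+v\le u$. Also, $u_1/v_1=2$. Thus,
$$\sigma=\sum_{i\ge1}4^{-i-1}\ln(u_i/v_i)\approx0.08$$
is finite and positive. Summing $\ln v_{i+1}=4\ln v_i+\ln(u_i/v_i)$ gives $\ln v_i=4^i\sigma+O(i+1)$.

We can also bound the size of a cluster when $j\ge J+2$. Draw an optimal packing uniformly, and condition on the top cell and on all cells of generation at least $J+2$. The $L/4^{J+2}$ blocks of generation $J+2$ are then filled independently. By Eq. (2), each has a quarter with ends $00$.

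This quarter is in state $\mathsf C$ with probability $w_{J+1}$, or with probability $w_{J+1}/(1+w_{J+1})$ if its linked quarter also has ends $00$. Both values lie in $[1/4,3/4]$. So each of these blocks matches a prescribed pattern with probability at most $3/4$.

**Result 4.** *The optimal packings of HN5 form a single $r$-cluster if and only if $r\ge2^{\lfloor k/2\rfloor}$. For smaller $r$, the number of $r$-clusters is exactly*
$$K_k(r)=\begin{cases}2\,v_{j-J},&k=2j,\\ 2\,u_{j-J}\,v_{j-J},&k=2j+1,\end{cases} \tag{12}$$
*and $\ln K_k(r)=\sigma L/4^J+O(k)$, where $r^2<4^J\le4r^2$. If $L\ge64r^2$, no $r$-cluster contains more than a fraction $(3/4)^{L/(64r^2)}$ of the optimal packings.*

Table I lists the first values. The cluster count depends only on $k-2J$, so doubling $r$ has the same effect as dividing $L$ by four.

**Table I.** Numbers of optimal packings from Eqs. (4) and (8), which agree with Ref. [5], and numbers of clusters of HN5 from Eq. (12).

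| $k$ | $\Omega_k$ (HN3) | $\Omega_k$ (HN5) | $K_k(1)$ | $K_k(2)$ |
|---|---|---|---|---|
| 3 | 7 | 7 | 2 | 1 |
| 4 | 37 | 6 | 2 | 2 |
| 5 | 718 | 159 | 4 | 2 |
| 6 | 193284 | 1350 | 4 | 2 |
| 7 | 8651040480 | 21268575 | 36 | 4 |

### C. Distances between Optimal Packings

The simulations of Ref. [5] showed distance matrices whose contrast fades as $N$ grows. Appendix B proves the corresponding limit statement.

**Result 5.** *For each of the two networks there is a constant $d^*>0$ such that the Hamming distance between two independent, uniformly chosen optimal packings, divided by $N$, converges to $d^*$ in probability.*

This is consistent with Result 4. The clusters of HN5 all merge at a resolution of order $\sqrt N$, which vanishes on the scale of distances normalized by $N$.

## VI. Relaxation of Monte Carlo Dynamics

Consider any continuous-time Markov chain on the packings of HN5 that satisfies detailed balance with respect to Eq. (1). We call it *local* if every transition changes at most $\mu$ sites and every site changes at a total rate of at most one. Time is thus measured in sweeps. For $\mu\ge2$, this includes the insertion, deletion, and hopping moves of Refs. [4,6]. The relaxation time $t_{\rm rel}$ is the inverse spectral gap.

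**Result 6.** *For every $A>0$ there are $c,\mu_0>0$ such that, whenever $\mu_0\le\mu\le A\ln N$, every local dynamics on HN5 has*
$$t_{\rm rel}\ge\exp\!\big(c\,\mu^2/\ln\mu\big). \tag{13}$$
*Conversely, single-site heat-bath dynamics has $t_{\rm rel}\le\exp(C\mu\ln N)$ for all $\mu\ge1$, with an absolute constant $C$.*

The proof is in Appendix C. Its idea is that leaving the state $\mathsf C$ requires a reversal, which forces many smaller blocks out of the state $\mathsf C$. It is very unlikely that they have already left it. So one of them must do so while a defect remains open in the larger block, and the argument repeats inside that smaller block.

Nested barriers of this kind are known from the East model [11,12], and super-Arrhenius relaxation without disorder is known for the triangular plaquette model [13,14]. In the present argument, the nesting is enforced by the entropic cost of preparing the smaller blocks in advance.

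Result 6 applies directly to the sampling of optimal covers. An optimal packing of HN5 has at least $N/3$ particles. Removing one of them gives a packing that arises in this way from at most three optimal ones. The optimal packings therefore have total probability at most $9\lambda/N$, and they can dominate only if $\lambda$ is at least of order $N$. For $\lambda=N^A$ with any fixed $A>0$, Result 6 gives
$$t_{\rm rel}\ge N^{\,c'\ln N/\ln\ln N},$$
and heat-bath dynamics has $\ln t_{\rm rel}=(\ln N)^{2+o(1)}$.

Equation (13) concerns the slowest mode at large $\mu$. It does not conflict with the fast equilibration of the density reported in Ref. [6], and it does not cover parallel tempering.

## VII. Conclusions

We have obtained closed recursions and sharp asymptotics for the number of optimal vertex covers of HN3 and HN5, and we have determined all clusters of these covers. Both networks have an extensive entropy and a trivial distribution of distances. Yet HN3 has one cluster, while HN5 has $e^{\Theta(N/r^2)}$ clusters at resolution $r$, none of them dominant for $r\ll\sqrt N$. The conclusion of Ref. [5] that one large set of solutions dominates therefore holds for HN3 in both senses. For HN5 it holds for distances but fails for connectivity, and local dynamics is correspondingly slow.

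Two questions about the dynamics remain open. We do not know whether the factor $1/\ln\mu$ in Eq. (13) is sharp. We also do not know whether the connected landscape of HN3 leads to a relaxation time that is polynomial in $\lambda$ and $N$.

## Appendix

### A. Connecting Packings with Equal Patterns

All fillings in this section are perfect. We prove the following statement by induction on the generation $i$.

*Let $F$ and $G$ be fillings of a block that have the same pattern and are compatible with the same ends. Then they are connected, through fillings compatible with these ends, by moves that change at most $r$ cells. The block's own cell visits $\mathsf C$ only if it is in that state in $F$ or $G$.*

The case $i=0$ is trivial. The statement for generation $i-1$ extends to a linked pair of quarters, as follows. At least one of the two targets is not $\mathsf C$, and we transform that quarter first. It can visit $\mathsf C$ only if it starts there, in which case its partner is not in state $\mathsf C$. We then transform the partner. The link constraint holds throughout.

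For generation $i$ there are three cases.

(i) *The cell has the same state in $F$ and $G$.* Transform the two pairs of quarters in turn.

(ii) *The cell is $\mathsf L$ in $F$ and $\mathsf R$ in $G$.* The ends must be $00$. Transform quarters 3 and 4 into their targets, which is possible because these are compatible with ends $00$. Move the particle from $a$ to $b$. Then transform quarters 1 and 2, whose ends are now $00$.

(iii) *Exactly one of $F,G$ is in state $\mathsf C$.* Then $i\le J$, the ends are $00$, and all patterns inside the block are empty. By (i) and (ii), it suffices to exhibit one move from $\mathsf C$ to $\mathsf L$.

Write a filling as its state followed by its four quarters. Starting from the empty filling in generation 0, define
$$X_i=[\mathsf R;\,X,X,\bar X,X],\qquad \bar X_i=[\mathsf L;\,\bar X,X,\bar X,\bar X],$$
where the entries have index $i-1$. By Eq. (2), $X_i$ is compatible with $10$ and $\bar X_i$ with $01$. They contain no $\mathsf C$, and they differ in exactly $2^i-1$ cells. The two fillings
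$$[\mathsf C;\,\bar X,\bar X,X,X]\quad\text{and}\quad[\mathsf L;\,\bar X,X,X,X]$$
then differ in $2^{i-1}\le r$ cells. This completes the induction.

It remains to treat the top cell. If it has the same state in both packings, apply the statement to the one or two blocks of generation $j$. For odd $k$, their link is harmless, since one of them has an occupied end.

For odd $k$, the top particle can also pass from $0$ to $L$ as in case (ii). Transform the right half, move the particle, and transform the left half.

Finally, let $j<J$, so that $r\ge2^j$. For even $k$, the packings $X_j$ with site $0$ occupied and $\bar X_j$ with site $L$ occupied differ in $2^j$ cells. For odd $k$, so do $(X_j,X_j)$ with $0$ occupied and $(\bar X_j,X_j)$ with $L/2$ occupied. Hence there is only one cluster in this case.

### B. Concentration of the Distance

We assign a *type* to each block. In HN3, the type is the triple $xyz$. In HN5, it is $10$ or $01$ if an end is occupied, and otherwise the state $\mathsf L$, $\mathsf C$, or $\mathsf R$. Let $n$ denote the order in HN3 and the generation in HN5.

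In a uniform optimal packing, given the types of all blocks at level $n$, their fillings are independent. Each is uniform among the largest fillings allowed by its type. In HN3, at most one of these blocks has type $111$, because such a block contains a defect. Its contribution is negligible, and we exclude that type.

Let $\Delta_n(\alpha,\alpha')$ be the mean Hamming distance, per unit length, between independent fillings of types $\alpha$ and $\alpha'$. Passing to a uniformly chosen half (HN3) or quarter (HN5), at the same position in both copies, defines a Markov chain on pairs of types. For this chain,
$$\Delta_n(\alpha,\alpha')=\mathbb E\,[\Delta_{n-1}\mid\alpha,\alpha']+O(2^{-n}). \tag{B1}$$

All its nonzero transition probabilities are bounded below, uniformly in $n$. In HN3, the position of the particle on the link is forced, or has even odds, or has the odds $\kappa$ of Eq. (6). In HN5, the bound follows from $1/3\le w<0.37$.

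Moreover, one fixed sequence of steps can take every type to a common type. In HN3, the steps left, right, left, right allow
$$011\to011\to101\to100\to000,$$
and, for every other type,
$$xyz\to x0y\to00y\to000\to000 .$$
In HN5, three steps into quarter 2 allow
$$\{10,\mathsf R\}\to\mathsf R\to\mathsf R\to\mathsf L,\qquad \{01,\mathsf L\}\to10\to\mathsf R\to\mathsf L,\qquad \mathsf C\to01\to10\to\mathsf L .$$

Hence, every four steps reduce $\max\Delta_n-\min\Delta_n$ by a fixed factor, up to an error $O(2^{-n})$, and this difference tends to zero. By Eq. (B1), $\max\Delta_n$ is non-increasing up to summable errors. So $\Delta_n$ converges to a constant $d^*$ for all pairs of types.

Now condition on the types at level $n$ in two independent optimal packings. Up to $O(2^{-n})$, their normalized distance is an average of independent bounded terms with means $\Delta_n$. Apply Chebyshev's inequality, letting first $k\to\infty$ and then $n\to\infty$. This gives convergence to $d^*$.

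Finally, $d^*>0$, since the entropy is positive while a Hamming ball of radius $o(N)$ contains only $e^{o(N)}$ packings.

### C. Bounds on the Relaxation Time

For the lower bound, we take $\mu$ large and choose
$$j=\Big\lfloor\frac{\mu}{\max(5,2A)}\Big\rfloor,\qquad m=\lceil3\log_2\mu\rceil,\qquad h=\Big\lfloor\frac{j-1}{m+2}\Big\rfloor . \tag{C1}$$
Then $2j\le k$, $9^j\le\lambda^{1/2}$, and $2^m\ge\mu^3\ge8h$. The number $h$ is of order $\mu/\ln\mu$.

Fix a block $B$ of generation $j$. Let $\pi_B$ be the lattice-gas measure on its interior when its ends, and the site linked to its midpoint, are empty. Under $\pi_B$, each defect has weight $\epsilon=1/\lambda$.

**1. Defects are rare.** Let $g_i$ be the largest of the ratios by which $V_i$, $M_i$, and $U_i-M_i$ exceed their values at $\epsilon=0$, with $g_0=1$. Then $U_i$ exceeds its value by at most a factor $g_i$, and $W_i=(U_i-M_i)(U_i+M_i)$ by at most $g_i^2$.

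At $\epsilon=0$ we have $W_i/V_i^2\le\rho_i^2\le9^i$. Equation (8) therefore gives $g_{i+1}\le g_i^4(1+9^i\epsilon)$, and hence $\ln g_i\le9^i\epsilon/5$. So
$$U_i(\epsilon)\le e^{1/5}U_i(0)\qquad\text{for }\epsilon\le9^{-i}. \tag{C2}$$

Applying Eq. (C2) at $\epsilon=9^{-j}$ and comparing coefficients, we find
$$\pi_B(\text{at least }h\text{ defects})\le e^{1/5}(9^j/\lambda)^h\le2e^{-\mu h/2}. \tag{C3}$$
Equation (C2) has a second consequence. Take any block of generation $1\le i\le j$ whose ends and linked site are empty. It is perfect and in state $\mathsf C$ with probability at least $e^{-1/5}w_i>1/4$. It is perfect and not in state $\mathsf C$ with probability at least $e^{-1/5}(1-w_i)>1/2$.

**2. Prepared blocks are rare.** Let $D\subseteq B$ be a block of generation $i\ge m+3$. Starting from quarter 2 or quarter 3 of $D$, pass at most $m$ times to a quarter numbered 1 or 4. The cells of all blocks obtained in this way, together with the cell of $D$, form the *skeleton* of $D$. The blocks reached after exactly $m$ steps are its *leaves*.

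The third quarters of the $2^m$ leaves in quarter 2 form the *left family* of side blocks. The second quarters of the $2^m$ leaves in quarter 3 form the *right family*. All side blocks have generation $i-m-2\ge1$.

Suppose that the skeleton has no defect. Equation (2) then implies the following.

- If $D$ is in state $\mathsf C$, the leaves in quarter 2 have ends $01$, and those in quarter 3 have ends $10$. Every side block has ends $00$. The block linked to it has an occupied end, and hence an empty midpoint.
- If $D$ is in state $\mathsf L$, the leaves in quarter 2 have ends $10$. Every block of the left family has an occupied end, so it is not in state $\mathsf C$.
- If $D$ is in state $\mathsf R$, the leaves in quarter 3 have ends $01$. No block of the right family is in state $\mathsf C$.

Call $D$ *prepared* if its skeleton has no defect, $D$ is in state $\mathsf C$, and one of its families has fewer than $2^m/8$ members that are perfect and in state $\mathsf C$.

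Condition on all sites outside the interiors of the side blocks, in a configuration with a defect-free skeleton and $D$ in state $\mathsf C$. The side blocks are then independent. By step 1, each is perfect and in state $\mathsf C$ with probability above $1/4$. Hoeffding's inequality bounds the probability that a given family falls short by $e^{-2^m/32}$.

Call a filling of $B$ *regular* if it has fewer than $h$ defects and no prepared block. There are fewer than $4^j$ families in $B$. Together with Eq. (C3), this gives
$$\delta\equiv\pi_B(\text{not regular})\le2e^{-\mu h/2}+4^je^{-\mu^3/32}\le e^{-c_1\mu^2/\ln\mu}. \tag{C4}$$

**3. Barriers are nested.** A *regular path* is a sequence of regular fillings of $B$ in which consecutive members differ in at most $\mu$ sites. We claim the following for every $n\ge1$.

*Let $D\subseteq B$ have generation at least $n(m+2)+1$. Suppose that along a regular path, $D$ starts perfect and in state $\mathsf C$, and ends perfect and in another state. Then at some time $D$ contains at least $n$ defects.*

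Let $t_0$ be the last time at which the skeleton of $D$ is defect-free and $D$ is in state $\mathsf C$. Let $t_1$ be the next time at which the skeleton is defect-free. At $t_1$, the state of $D$ is $\mathsf L$ or $\mathsf R$.

Between $t_0$ and $t_1$, the cells of $2^m>\mu$ leaves change state, so $t_1>t_0+1$. At every time strictly between the two, the skeleton has a defect. This proves the claim for $n=1$.

For $n>1$, take the left family if the state at $t_1$ is $\mathsf L$, and the right family otherwise. Since $D$ is not prepared at $t_0$, at least $2^m/8\ge h$ members of this family are then perfect and in state $\mathsf C$. There are fewer than $h$ defects at $t_1$, so one of these members is also perfect at $t_1$. By step 2, it is no longer in state $\mathsf C$.

By induction, this side block contains at least $n-1$ defects at some time in $[t_0,t_1]$. That time lies strictly between $t_0$ and $t_1$, because the side block is perfect at both. The skeleton then supplies one more defect, which proves the claim.

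Now take $D=B$ and $n=h$. Regular fillings have fewer than $h$ defects. Hence, no regular path joins a perfect filling of $B$ in state $\mathsf C$ to a perfect filling in another state.

**4. The bottleneck.** Let $\mathcal A$ be the set of fillings that can be reached by a regular path from a perfect filling in state $\mathsf C$. By steps 1 to 3,
$$\pi_B(\mathcal A)\ge\tfrac14-\delta\ge\tfrac18,\qquad \pi_B(\mathcal A^c)\ge\tfrac12 .$$
Every local transition out of $\mathcal A$ ends in a filling that is not regular.

The interior of $B$ has at most three neighbors outside it. Emptying these sites maps each packing to one in which they are empty, and the preimages of a packing have at most $(1+\lambda)^3$ times its weight. So every event $\mathcal H$ in the interior of $B$ satisfies
$$(1+\lambda)^{-3}\,\pi_B(\mathcal H)\le\pi(\mathcal H)\le(1+\lambda)^3\,\pi_B(\mathcal H).$$

The interior of $B$ changes at a total rate of at most $4^j$. By detailed balance, the stationary flow out of $\mathcal A$ equals the reverse flow, which starts from fillings that are not regular. It is therefore at most $4^j(1+\lambda)^3\delta$.

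Using the indicator of $\mathcal A$ in the variational formula for the spectral gap [15], we obtain
$$\frac1{t_{\rm rel}}\le\frac{4^j(1+\lambda)^3\delta}{\pi(\mathcal A)\,\pi(\mathcal A^c)}\le16\cdot4^j(1+\lambda)^9\,\delta .$$
The prefactor of $\delta$ is $e^{O(\mu)}$, so Eq. (C4) yields Eq. (13).

**5. The upper bound.** We adapt the cut-width argument of Ref. [16]. Let $\Gamma_t$ be the set of sites $\le t$ that have a neighbor $>t$. At most $2k$ edges cross this cut, so $|\Gamma_t|\le2k$. Join two packings $F$ and $G$ through the packings
$$F_t=\big((G\cap[0,t])\setminus\Gamma_t\big)\cup\big(F\cap(t,L]\big),\qquad t=-1,\dots,L .$$
To pass from $F_{t-1}$ to $F_t$, first empty site $t$, and then add the missing particles one at a time. The whole path has at most $2N$ steps.

Let $H$ be a packing met during stage $t$, and put $\Gamma=\Gamma_{t-1}\cup\{t\}$. The set
$$H'=\big((F\cap[0,t])\setminus\Gamma\big)\cup\big(G\cap(t,L]\big)$$
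is also a packing, and $\pi(F)\pi(G)\le\lambda^{2|\Gamma|}\pi(H)\pi(H')$. The pair $(F,G)$ is determined by $H$, $H'$, $t$, $F\cap\Gamma$, and $G\cap\Gamma$.

The canonical-path inequality [15] bounds $t_{\rm rel}$ by the maximal path length times the largest ratio, over all transitions, of the total weight $\pi(F)\pi(G)$ routed through a transition to its stationary flow. Heat-bath rates are at least $1/(1+\lambda)$. Therefore,
$$t_{\rm rel}\le2N^2(1+\lambda)(2\lambda)^{4k+2},$$
which completes the proof of Result 6.
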